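\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\hp}{\widehat\pi}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Second-Order Expansion for Variable-Length Feedback Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider variable-length feedback codes with average decoding time $N$ and average error probability $\epsilon$ over a discrete memoryless channel. The channel has capacity $C>0$, and the largest Kullback--Leibler divergence $C_1$ between two of its conditional output distributions is finite. Yavas (2026) shows that the logarithm of the maximum codebook size is $\frac{NC}{1-\epsilon}-\frac{C}{C_1}A_N+o(A_N)$, where $A_N=\max\{\log N,\log\frac1\epsilon\}$. His converse relies on R\'enyi entropy, Sibson capacity, and the extrinsic Jensen--Shannon divergence. We give a short, self-contained proof of both directions of this theorem. The converse cuts the transmission when the posterior of the transmitted message first reaches $\frac12$, and bounds the two pieces using Wald's identities and Ville's inequality. The same two tools give the achievability bound. The proof also improves the remainder from $o(A_N)$ to $O(1)$, and it determines the minimum average decoding time up to a channel-dependent constant for every codebook size and error probability.
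\end{abstract}

\section{Introduction}\label{sec:intro}

In a variable-length feedback (VLF) code, the encoder sees the past channel outputs, and the decoder uses the same outputs to decide when to stop. The length of the code is its expected decoding time. Throughout, the channel is a discrete memoryless channel (DMC) with capacity $C>0$, and $C_1<\infty$ is the largest Kullback--Leibler (KL) divergence between two of its conditional output distributions.

Burnashev~\cite{Burnashev} shows that the optimal error exponent of VLF codes at rate $R\in(0,C)$ is $C_1(1-\frac RC)$. Yamamoto and Itoh~\cite{YI} reach this exponent with a code in which a communication phase proposes a message and a confirmation phase tests it. Berlin \emph{et al.}~\cite{Berlin} simplify Burnashev's converse by cutting an arbitrary code into two such phases.

Let $M^*(N,\epsilon)$ be the maximum number of messages at average decoding time $N$ and average error probability $\epsilon$. For fixed $\epsilon\in(0,1)$, Polyanskiy \emph{et al.}~\cite{PPV} place $\log M^*(N,\epsilon)$ between $\frac{NC}{1-\epsilon}-\log N+O(1)$ and $\frac{NC}{1-\epsilon}+O(1)$. Yavas and Tan~\cite[Th.~2]{YT} raise the lower bound to $\frac{NC}{1-\epsilon}-\frac{C}{C_1}\log N-\log\log N+O(1)$. The $\log\log N$ term is removed for binary asymmetric channels by the bounds of Yang \emph{et al.}~\cite{Yang} and for binary-input symmetric channels by Yavas~\cite{YavasPM}.

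Yavas~\cite[Th.~1]{Yavas} settles the second-order term. Fix $\bar\epsilon\in(0,1)$ and $\eta\in(0,C_1)$, and suppose that
\begin{align}
0<\epsilon_N\le\bar\epsilon,\qquad \log\frac1{\epsilon_N}\le(C_1-\eta)N. \label{eq:range}
\end{align}
With $A_N\triangleq\max\{\log N,\log\frac1{\epsilon_N}\}$ and $h_{\mr b}$ the binary entropy function, he proves
\begin{align}
\log M^*(N,\epsilon_N)&\ge\frac{NC}{1-\epsilon_N}-\frac{C}{C_1}A_N-\left(1-\frac{C}{C_1}\right)\log A_N-O(1), \label{eq:old-ach}\\
\log M^*(N,\epsilon_N)&\le\frac{NC+h_{\mr b}(\epsilon_N)}{1-\epsilon_N}-\frac{C}{C_1}A_N+o(A_N). \label{eq:old-con}
\end{align}
Here the $O(1)$ term depends on the channel and $\bar\epsilon$ only, and the $o(A_N)$ term is uniform over~\eqref{eq:range}.

The proof of~\eqref{eq:old-con} in~\cite{Yavas}, which is the only one we know, takes six lemmas. It compares the Shannon entropy of the posterior with a R\'enyi entropy whose drift is controlled by Sibson capacity. It then compares the extrinsic Jensen--Shannon (EJS) divergence~\cite{NJW} with the mutual information in two posterior regions, separated by a threshold that varies with $N$. The proof of~\eqref{eq:old-ach} starts from the non-asymptotic bound in~\cite[Th.~1]{YT}.

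\subsection{Main Contributions}

We prove~\eqref{eq:old-ach} and~\eqref{eq:old-con} from first principles, in the stronger form
\begin{align}
\log M^*(N,\epsilon_N)=\frac{NC}{1-\epsilon_N}-\frac{C}{C_1}A_N+O(1). \label{eq:new}
\end{align}

The converse consists of two short lemmas. Let $\nu$ be the first time the posterior of the \emph{transmitted} message reaches $\frac12$, or the decoding time $\tau$ if that comes first. Let $\hp$ be the final posterior of the \emph{decoded} message, and let $v=\E{\hp(1-\hp)}$. Up to additive constants, the lemmas state that, for a channel constant $c>0$ and every $\beta>0$,
\begin{align}
C\,\E{\nu}&\ge(1-\epsilon)\log M+c\,v\log M, \label{eq:sketch1}\\
C_1\E{\tau-\nu}&\ge(1-\epsilon)\log\beta-\beta v. \label{eq:sketch2}
\end{align}
The term $c\,v\log M$ is the time wasted on decisions that are confident but wrong. It pays for the term $\beta v$ when $\beta$ is of order $\log M$. Since $v\le\epsilon$, we can also afford $\beta$ of order $\frac1\epsilon$. The larger of the two choices produces $A_N$.

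Several ingredients come from earlier work. Cutting the transmission at a posterior threshold, and bounding the overshoot there, is the method of Berlin \emph{et al.}~\cite{Berlin}. They cut at a stopping time of the decoder and apply Fano's inequality, which loses a term of order $N$ when $\epsilon$ is fixed. Our time $\nu$ is known only to the encoder, and Fano's inequality is not needed. Times of this kind appear in achievability proofs for posterior-based codes~\cite{Yang}. The insight that $v$ must be small for a good code is due to Yavas~\cite[Lem.~4]{Yavas}, and the process in our Lemma~\ref{lem:conf} is the per-message version of his posterior potential. The new step is the direct proof of~\eqref{eq:sketch1}.

Our code combines the information-density thresholds and time-zero stopping of~\cite{PPV} with the control symbols of~\cite{YI}. Its phases have random lengths, as in~\cite{Burnashev,TT,YT}. It differs from the code in~\cite{YT} in that a message is tested again each time its score rises by one nat. A rejection then costs only $O(1)$ channel uses on average, as with the restarted tests of Page~\cite{Page}. This is what removes the $\log A_N$ term.

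We do not revisit the two complementary results of~\cite{Yavas}, on the structure of optimal codes and on the erasure channel.

\subsection{Paper Organization}

Sections~\ref{sec:notation} and~\ref{sec:problem} fix the notation and the model, and Section~\ref{sec:main} presents the results. Section~\ref{sec:support} proves the two lemmas. Sections~\ref{sec:proof-con} and~\ref{sec:proof-main} deduce the converse and the expansion~\eqref{eq:new}, and Section~\ref{sec:conclusion} concludes. The code is in the Appendix.

\section{Notation and Definitions}\label{sec:notation}

Logarithms are natural, $[M]\triangleq\{1,\dots,M\}$, $Y^t\triangleq(Y_1,\dots,Y_t)$, and $D(\cdot\|\cdot)$ is the KL divergence. The DMC $P_{Y|X}$ has finite alphabets $\mc X$ and $\mc Y$, and
\begin{align}
C\triangleq\max_{P_X}I(X;Y),\qquad C_1\triangleq\max_{x,x'\in\mc X}D(P_{Y|X=x}\|P_{Y|X=x'}).
\end{align}
We discard outputs that no input can produce. Since $C_1<\infty$, all transition probabilities are then positive, and
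\begin{align}
B\triangleq\max_{x,x',y}\log\frac{P_{Y|X}(y|x)}{P_{Y|X}(y|x')}<\infty.
\end{align}
Call a distribution on $\mc Y$ a \emph{mixture} if it is a convex combination of the distributions $P_{Y|X=x}$. By the definition of $B$ and the convexity of the KL divergence, any two mixtures $P$ and $Q$ satisfy
\begin{align}
\left|\log\frac{P(y)}{Q(y)}\right|\le B\quad\text{for all }y\in\mc Y,\qquad D(P\|Q)\le C_1. \label{eq:mixture}
\end{align}
In particular, $0<C\le C_1\le B$. Let $P_X^*$ achieve capacity, let $P_Y^*$ be the resulting mixture, and let $\imath(x;y)\triangleq\log\frac{P_{Y|X}(y|x)}{P_Y^*(y)}$. The optimality conditions for capacity~\cite[Th.~4.5.1]{Gallager} give
\begin{align}
D(P_{Y|X=x}\|P_Y^*)\le C,\qquad x\in\mc X. \label{eq:kkt}
\end{align}

We use two textbook facts about martingales (see, e.g.,~\cite{Williams}).

\emph{Ville's inequality.} A non-negative martingale $(L_t)$ with $L_0=1$ satisfies
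\begin{align}
\Prob{\sup_tL_t\ge e^a}\le e^{-a},\qquad a\ge0. \label{eq:ville}
\end{align}

\emph{Wald's identities.} Let $(\Delta_t)$ be adapted to a filtration $(\mc G_t)$, with $|\Delta_t|\le B$. Let $T$ be a stopping time with finite mean, and let $S\triangleq\sum_{t=1}^T(\Delta_t-\E{\Delta_t\mid\mc G_{t-1}})$. Then,
\begin{align}
\E{S}=0,\qquad\E{S^2}\le B^2\,\E{T}. \label{eq:wald}
\end{align}
Indeed, the terms $1\{T\ge t\}(\Delta_t-\E{\Delta_t\mid\mc G_{t-1}})$ are centered and orthogonal, with second moments at most $B^2\,\Prob{T\ge t}$.

As a consequence, suppose that the $\Delta_t$ are i.i.d. with mean $\mu>0$, and that their partial sums are at most $b$ up to and including an arbitrary stopping time $T$. Applying~\eqref{eq:wald} at $\min\{T,n\}$ and letting $n\to\infty$ gives
\begin{align}
\E{T}\le\frac b\mu. \label{eq:passage}
\end{align}

\section{Problem Formulation}\label{sec:problem}

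The model is that of~\cite[Def.~1]{PPV} and~\cite[Def.~1]{Yavas}.

\begin{definition}\label{def:code}
Let the message $W$ be uniform on $[M]$. A VLF code is specified by
\begin{enumerate}
\item a random variable $U$, independent of $W$ and known at both terminals, that takes at most three values;
\item encoders $\ms f_t$, $t\ge1$, which produce the inputs $X_t=\ms f_t(U,W,Y^{t-1})$, so that $Y_t$ has law $P_{Y|X=X_t}$ given $(U,W,Y^{t-1})$;
\item a stopping time $\tau\ge0$ of the filtration $\mc F_t\triangleq\sigma(U,Y^t)$;
\item decoders $\ms g_t$, $t\ge0$, which produce the estimate $\widehat W=\ms g_\tau(U,Y^\tau)\in[M]$.
\end{enumerate}
It is an $(N,M,\epsilon)$-VLF code if $\E{\tau}\le N$ and $\Prob{\widehat W\ne W}\le\epsilon$.
\end{definition}

We write $M^*(N,\epsilon)$ for the largest $M$ for which such a code exists.

\section{Main Results}\label{sec:main}

\subsection{The Asymptotic Expansion}

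\begin{theorem}\label{thm:main}
Consider a DMC with $C>0$ and $C_1<\infty$, and fix $\bar\epsilon\in(0,1)$ and $\eta\in(0,C_1)$. There exist $\bar K$, depending only on the channel and $\bar\epsilon$, and $N_0$, depending only on the channel, $\bar\epsilon$, and $\eta$, such that
\begin{align}
\left|\log M^*(N,\epsilon_N)-\frac{NC}{1-\epsilon_N}+\frac{C}{C_1}A_N\right|\le\bar K \label{eq:main}
\end{align}
whenever $N\ge N_0$ and $\epsilon_N$ satisfies~\eqref{eq:range}.
\end{theorem}

\begin{IEEEproof}
See Section~\ref{sec:proof-main}.
\end{IEEEproof}

Since $C\le C_1$, $h_{\mr b}\ge0$, and $A_N\ge\log N$, Theorem~\ref{thm:main} implies~\eqref{eq:old-ach} and~\eqref{eq:old-con} with the required uniformity. It therefore contains all of~\cite[Th.~1]{Yavas}. For fixed $\epsilon$, it gives $\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\frac{C}{C_1}\log N+O(1)$. For fixed $E\in(0,C_1)$, it gives $\log M^*(N,e^{-EN})=NC(1-\frac{E}{C_1})+O(1)$, which refines Burnashev's exponent.

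\subsection{The Minimum Average Decoding Time}

Theorem~\ref{thm:main} is obtained by inverting the following non-asymptotic result. For $M\ge2$ and $\epsilon\in(0,1)$, define
\begin{align}
\lambda\triangleq\max\left\{\log M,\frac1\epsilon\right\},\qquad F(M,\epsilon)\triangleq(1-\epsilon)\left(\frac{\log M}{C}+\frac{\log\lambda}{C_1}\right). \label{eq:F}
\end{align}

\begin{theorem}\label{thm:time}
For every DMC with $C>0$ and $C_1<\infty$, there is a constant $K>0$ such that the following hold for all $M\ge2$ and $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] Every $(N,M,\epsilon)$-VLF code has $N\ge F(M,\epsilon)-K$.
\item[(b)] An $(N,M,\epsilon)$-VLF code exists whenever $N\ge F(M,\epsilon)+K$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Part (a) is proved in Section~\ref{sec:proof-con} and part (b) in the Appendix. We take $K$ to be the larger of the two constants found there.
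\end{IEEEproof}

\section{Supporting Results for the Converse}\label{sec:support}

Fix an $(N,M,\epsilon)$-VLF code with $M\ge2$ and $\epsilon\in(0,1)$. Let $\rho_m(t)\triangleq\Prob{W=m\mid\mc F_t}$ be the posterior of message $m$, and let $\mc K_t\triangleq\sigma(W,U,Y^t)$ be the filtration of the encoder. Given $\mc F_{t-1}$, let $P_{m,t}$ be the law of $Y_t$ when $W=m$, let $Q_{m,t}$ be its law when $W\ne m$, and let $\overline P_t$ be its law when $W$ is not specified. All three are mixtures, and Bayes' rule reads
\begin{align}
\frac{\rho_m(t)}{\rho_m(t-1)}=\frac{P_{m,t}(Y_t)}{\overline P_t(Y_t)},\qquad\frac{1-\rho_m(t)}{1-\rho_m(t-1)}=\frac{Q_{m,t}(Y_t)}{\overline P_t(Y_t)}. \label{eq:bayes}
\end{align}
By~\eqref{eq:mixture}, both ratios lie in $[e^{-B},e^B]$. Since $\rho_m(0)=\frac1M$, every posterior stays in $(0,1)$, and $\rho_m(t)\le\frac{e^{Bt}}{M}$.

Define
\begin{align}
\pi_t\triangleq\rho_W(t),\qquad\nu\triangleq\min\left\{t\ge0:\pi_t\ge\tfrac12\text{ or }t=\tau\right\},\qquad\hp\triangleq\rho_{\widehat W}(\tau),\qquad v\triangleq\E{\hp(1-\hp)}.
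\end{align}
Then $\nu\le\tau$, and both are stopping times of $(\mc K_t)$ with finite mean. Splitting over the events $\{\tau=t\}\in\mc F_t$ shows that $\Prob{W=m\mid\mc F_\tau}=\rho_m(\tau)$. Hence,
\begin{align}
\Prob{\widehat W=W\mid\mc F_\tau}=\hp,\qquad\E{\hp}\ge1-\epsilon,\qquad v\le\epsilon,\qquad\E{\frac1{M\pi_\tau}}=\E{\sum_{m=1}^M\frac{\rho_m(\tau)}{M\rho_m(\tau)}}=1. \label{eq:terminal}
\end{align}

\subsection{The Communication Time}

\begin{lemma}\label{lem:com}
With $K_1\triangleq4+\frac{B^3}{2C^2}$,
\begin{align}
C\,\E{\nu}\ge(1-\epsilon)\log M+\frac{C}{2B}\,v\log M-K_1. \label{eq:com}
\end{align}
\end{lemma}

\begin{IEEEproof}
We derive two pathwise lower bounds on $C\nu$ and average them with a random weight. Let
\begin{align}
S\triangleq\sum_{t=1}^{\nu}\left(\imath(X_t;Y_t)-\E{\imath(X_t;Y_t)\mid\mc K_{t-1}}\right),\qquad R_t\triangleq\prod_{s=1}^t\frac{P_Y^*(Y_s)}{\overline P_s(Y_s)},\qquad\xi\triangleq\sup_{t\ge0}\log R_t.
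\end{align}
By~\eqref{eq:wald}, $\E{S}=0$ and $\E{S^2}\le B^2\,\E{\nu}$. The process $(R_t)$ is a positive $(\mc F_t)$-martingale with $R_0=1$. Thus $\xi\ge0$, and integrating~\eqref{eq:ville} gives $\E{\xi}\le1$.

The conditional means in $S$ are at most $C$ by~\eqref{eq:kkt}. Multiplying the first ratios in~\eqref{eq:bayes} therefore gives
\begin{align}
\log(M\pi_\nu)=\sum_{t=1}^\nu\imath(X_t;Y_t)+\log R_\nu\le C\nu+S+\xi.
\end{align}
Either $\nu=\tau$ or $\pi_\nu\ge\frac12$, so $\pi_\nu\ge\frac{\pi_\tau}2$ in both cases. This yields the first bound,
\begin{align}
C\nu+S\ge\log(M\pi_\tau)-\log2-\xi. \label{eq:first}
\end{align}
In the same two cases, the message $\widehat W$ or $W$, respectively, has posterior at least $\frac{\hp}{2}$ at time $\nu$. No posterior at that time exceeds $\frac{e^{B\nu}}{M}$. This yields the second bound,
\begin{align}
C\nu+S\ge\frac CB\log\frac{M\hp}{2}+S. \label{eq:second}
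\end{align}

Let $\omega\triangleq\hp\,1\{\widehat W\ne W\}\in[0,1]$. By~\eqref{eq:terminal}, $\E{\omega^2}\le\E{\omega}=v$. We multiply~\eqref{eq:first} by $1-\omega$ and~\eqref{eq:second} by $\omega$, add, and take expectations to get
\begin{align}
C\,\E{\nu}\ge\E{(1-\omega)\log(M\pi_\tau)}+\frac CB\,\E{\omega\log\frac{M\hp}{2}}+\E{\omega S}-\log2-1. \label{eq:average}
\end{align}
On $\{\widehat W=W\}$, we have $(1-\omega)\log(M\pi_\tau)=\log(M\hp)$. On the complement, this quantity is at least $-\frac1{M\pi_\tau}$, because $\log x\ge-\frac1x$. Using~\eqref{eq:terminal}, $x\log x\ge-\frac1e$, and the Cauchy--Schwarz inequality, we bound the three expectations by
\begin{align}
\E{(1-\omega)\log(M\pi_\tau)}&\ge\E{\hp\log(M\hp)}-1\ge(1-\epsilon)\log M-\frac1e-1,\\
\E{\omega\log\frac{M\hp}{2}}&\ge v\log M+\E{\hp\log\frac{\hp}{2}}\ge v\log M-\frac2e,\\
\E{\omega S}&\ge-B\sqrt{v\,\E{\nu}}.
\end{align}
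Since $C\le B$ and $2+\log2+\frac3e<4$, it follows from~\eqref{eq:average} that
\begin{align}
C\,\E{\nu}\ge(1-\epsilon)\log M+\frac CB\,v\log M-B\sqrt{v\,\E{\nu}}-4. \label{eq:almost}
\end{align}
If $C\,\E{\nu}\ge\log M$, then~\eqref{eq:com} holds because $v\le\epsilon$. Otherwise,
\begin{align}
B\sqrt{v\,\E{\nu}}\le B\sqrt{\frac{v\log M}{C}}\le\frac{C}{2B}\,v\log M+\frac{B^3}{2C^2},
\end{align}
and~\eqref{eq:almost} gives~\eqref{eq:com}.
\end{IEEEproof}

\subsection{The Confirmation Time}

\begin{lemma}\label{lem:conf}
For every $\beta>0$,
\begin{align}
C_1\E{\tau-\nu}\ge(1-\epsilon)\log\beta-\beta v-B-\log2. \label{eq:conf}
\end{align}
\end{lemma}

\begin{IEEEproof}
The right-hand side is negative for $\beta<1$, so let $\beta\ge1$. Set $G_t\triangleq\log\frac1{1-\pi_t}\ge0$. By~\eqref{eq:bayes} and~\eqref{eq:mixture}, $|G_t-G_{t-1}|\le B$ and
\begin{align}
\E{G_t-G_{t-1}\mid\mc K_{t-1}}=D(P_{W,t}\|Q_{W,t})-D(P_{W,t}\|\overline P_t)\le C_1.
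\end{align}
Applying~\eqref{eq:wald} at $\tau$ and at $\nu$ and subtracting gives $C_1\E{\tau-\nu}\ge\E{G_\tau}-\E{G_\nu}$.

We have $G_t\le\log2$ for $t=0$ and for all $t<\nu$, so $G_\nu\le B+\log2$. To bound $\E{G_\tau}$, we keep only the event $\{\widehat W=W\}$ and use~\eqref{eq:terminal} together with $\log\frac1z\ge\log\beta-\beta z$:
\begin{align}
\E{G_\tau}\ge\E{\hp\log\frac1{1-\hp}}\ge\E{\hp}\log\beta-\beta v\ge(1-\epsilon)\log\beta-\beta v.
\end{align}
These three estimates give~\eqref{eq:conf}.
\end{IEEEproof}

\section{Proof of the Converse Bound in Theorem~\ref{thm:time}}\label{sec:proof-con}

Take $\beta=\frac{C_1\lambda}{2B}$ in Lemma~\ref{lem:conf}. Dividing~\eqref{eq:com} by $C$, dividing~\eqref{eq:conf} by $C_1$, and adding, we obtain
\begin{align}
N\ge\E{\nu}+\E{\tau-\nu}\ge F(M,\epsilon)-\frac{v(\lambda-\log M)}{2B}-\frac{K_1}{C}-\frac{B+\log\frac{4B}{C_1}}{C_1}.
\end{align}
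Since $\lambda-\log M\le\frac1\epsilon$ and $v\le\epsilon$, we have $v(\lambda-\log M)\le1$. This proves part (a).
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Write $\epsilon=\epsilon_N$ and $\Gamma\triangleq\frac{NC}{1-\epsilon}-\frac{C}{C_1}A_N$. Below, ``large $N$'' means larger than a threshold that depends only on the channel, $\bar\epsilon$, and $\eta$. For large $N$,~\eqref{eq:range} gives $A_N\le(C_1-\eta)N$, and hence $\Gamma\ge\frac{C\eta}{C_1}N$.

For the lower bound, let $c_1\triangleq\frac{CK}{1-\bar\epsilon}$, $c_2\triangleq\log\max\{1,\frac{C}{1-\bar\epsilon}\}$, and $M\triangleq\lfloor e^{\Gamma-c_1-c_2}\rfloor$. For large $N$, we have $M\ge2$. Since $\log M\le\frac{NC}{1-\bar\epsilon}$, we also have $\log\lambda\le A_N+c_2$. Using $C\le C_1$,
\begin{align}
F(M,\epsilon)\le\frac{1-\epsilon}{C}\left(\Gamma-c_1+\frac{C}{C_1}A_N\right)\le N-K.
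\end{align}
By Theorem~\ref{thm:time}(b),
\begin{align}
\log M^*(N,\epsilon)\ge\log M\ge\Gamma-c_1-c_2-\log2. \label{eq:lower}
\end{align}

For the upper bound, Theorem~\ref{thm:time}(a) shows that $M^*(N,\epsilon)$ is finite. Applied with $M=M^*(N,\epsilon)$, it gives
\begin{align}
\log M^*(N,\epsilon)\le\Gamma+c_1+\frac{C}{C_1}(A_N-\log\lambda).
\end{align}
If $A_N=\log\frac1\epsilon$, then $A_N\le\log\lambda$. If $A_N=\log N$, then~\eqref{eq:lower} gives $\lambda\ge\log M^*(N,\epsilon)\ge\frac{NC}{2}$ for large $N$, so $A_N-\log\lambda\le\log\frac2C$. In both cases, $\log M^*(N,\epsilon)\le\Gamma+c_1+|\log\frac2C|$, which completes the proof.
\hfill\IEEEQED

\section{Conclusion}\label{sec:conclusion}

Cutting the transmission at a stopping time of the encoder reduces the second-order converse for VLF codes to two elementary estimates. Together with a code that retests messages at unit-spaced thresholds, they determine the fundamental limit up to a bounded term for every DMC with $C>0$ and $C_1<\infty$. The argument does not identify that term. It also leaves open the second-order term for stop-feedback codes and for general channels with $C_1=\infty$.

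\appendices

\section{Proof of the Achievability Bound in Theorem~\ref{thm:time}}

Let $(x_{\mr A},x_{\mr R})$ satisfy $D(P_{Y|X=x_{\mr A}}\|P_{Y|X=x_{\mr R}})=C_1$. The two distributions differ, so $D_{\mr R}\triangleq D(P_{Y|X=x_{\mr R}}\|P_{Y|X=x_{\mr A}})>0$. Set $a\triangleq\log\lambda>0$. We allow unlimited common randomness at first and reduce it at the end.

\emph{The code.} The terminals share symbols $\ms c_m(n)$, $m\in[M]$, $n\ge1$, drawn i.i.d. from $P_X^*$. Each channel use serves either for communication or for a test. The $n$th communication use carries $\ms c_W(n)$ and has output $V_n$. For $m\in[M]$ and integers $k\ge1$, define
\begin{align}
\Lambda_m(n)\triangleq\sum_{i=1}^n\imath(\ms c_m(i);V_i),\qquad T_{m,k}\triangleq\inf\{n:\Lambda_m(n)\ge\log M+k\}.
\end{align}
After the $n$th communication use, the finitely many pairs $(m,k)$ with $T_{m,k}=n$ are tested in lexicographic order, and then communication resumes. The encoder can follow this schedule because it sees the outputs.

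In the test of $(m,k)$, the encoder repeats $x_{\mr A}$ if $W=m$ and $x_{\mr R}$ otherwise. Starting from zero, the decoder sums $\log\frac{P_{Y|X}(y|x_{\mr A})}{P_{Y|X}(y|x_{\mr R})}$ over the outputs $y$ of this test until the sum leaves $(-1,a)$. If the sum is at least $a$, the test \emph{accepts}, and the decoder stops and declares $m$. Otherwise, the test \emph{rejects}.

Condition on $W$, and call $(m,k)$ \emph{true} if $m=W$ and \emph{false} otherwise. As the channel is memoryless, we may draw all outputs in advance as independent streams. These are the stream $(V_n)$, one i.i.d. $P_{Y|X=x_{\mr R}}$ stream for each false pair, and one i.i.d. $P_{Y|X=x_{\mr A}}$ stream that the true pairs consume in turn. The outcome and duration of every test are then defined whether or not it is run, and they are independent of the times $T_{m,k}$.

\emph{False pairs.} For $m\ne W$, the process $e^{\Lambda_m(n)}$ is a martingale, because $\sum_xP_X^*(x)e^{\imath(x;y)}=1$ for every $y$. By~\eqref{eq:ville}, $\Prob{T_{m,k}<\infty}\le\frac{e^{-k}}{M}$. The expected number of false pairs with $T_{m,k}<\infty$ is thus at most $\sum_{k\ge1}e^{-k}<1$.

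In the test of a false pair, the exponential of the sum is a martingale, so the test accepts with probability at most $e^{-a}$. The negated sum has drift $D_{\mr R}$ and never exceeds $1+B$, so the mean duration is at most $\frac{1+B}{D_{\mr R}}$ by~\eqref{eq:passage}. Consequently, the error probability is at most $e^{-a}=\frac1\lambda$, and all false tests together take at most $\frac{1+B}{D_{\mr R}}$ channel uses on average.

\emph{True pairs.} Here the exponential of the negated sum is a martingale, so each test rejects with probability at most $\frac1e$. Let $J$ be the first $k$ for which the test of $(W,k)$ accepts. Then $J$ is geometric with $\E{J}\le\frac{e}{e-1}<2$, and the decoder stops no later than the end of that test.

Across the tests of $(W,1),\dots,(W,J)$, the log-likelihood ratios form one random walk with drift $C_1$. This walk never exceeds $a+B$, because each rejected test contributes a negative amount. By~\eqref{eq:passage}, these tests take at most $\frac{a+B}{C_1}$ channel uses on average.

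Finally, $\Lambda_W$ is a random walk with drift $C$, so~\eqref{eq:passage} gives $\E{T_{W,k}}\le\frac{\log M+k+B}{C}$. By independence, the mean number of communication uses is at most $\E{T_{W,J}}\le\frac{\log M+2+B}{C}$. Adding the three contributions, the mean decoding time is at most
\begin{align}
N'\triangleq\frac{\log M}{C}+\frac{\log\lambda}{C_1}+K_0,\qquad K_0\triangleq\frac{2+B}{C}+\frac{B}{C_1}+\frac{1+B}{D_{\mr R}}.
\end{align}

\emph{Stopping at time zero.} We run this code with probability $q\triangleq\frac{1-\epsilon}{1-1/\lambda}\le1$, and otherwise stop at time zero with an arbitrary guess. The probability of correct decoding is at least $q(1-\frac1\lambda)=1-\epsilon$. Since $q=1-\epsilon+\frac q\lambda$ and $\lambda\ge\max\{\log M,\log\lambda,1\}$, the mean decoding time is at most
\begin{align}
qN'\le(1-\epsilon)N'+\frac{N'}{\lambda}\le F(M,\epsilon)+2K_0+\frac1C+\frac1{C_1}.
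\end{align}

\emph{Reducing the common randomness.} We argue as in~\cite[Th.~19]{PPV}. Almost every realization of the common randomness defines a deterministic code whose mean decoding time and error probability form a point in $\mathbb R^2$. The expectation of this random point lies in the convex hull of these points. By Carath\'eodory's theorem, it is a convex combination of at most three of them. Letting $U$ choose among the corresponding codes with these weights meets Definition~\ref{def:code} and proves part (b).
\hfill\IEEEQED

\end{document}
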